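\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Claim}[1]{\medskip\noindent{\bf Claim #1:}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title[Chern-Simons-Higgs below the energy space]{Global well-posedness below the energy space for the Chern-Simons-Higgs system in temporal gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern-Simons-Higgs system on $\R^{1+2}$ in temporal gauge is shown to be globally well-posed for data of infinite energy. For potentials of at most sixth order, such as the self-dual one, it suffices that the Higgs field lies in $H^s$ with $s>3/4$. This is the whole range in which local well-posedness was known in any gauge. We also lower the local threshold to $s>5/8$, and we prove norm inflation for the gauge potential below it. The proof combines a null condition for the covariant derivatives of the Higgs field with the $I$-method and a bilinear estimate on long time intervals.
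\end{abstract}
\maketitle

\section{Introduction and main results}
\noindent We study the Chern-Simons-Higgs system
\begin{gather}
F_{12}=J_0,\qquad F_{01}=-J_2,\qquad F_{02}=J_1,\qquad J_\mu:=2\im(\bar\phi D_\mu\phi),\label{cs}\\
D_0^2\phi-D_1^2\phi-D_2^2\phi=-f(\phi),\qquad f(\phi):=\phi V'(|\phi|^2),\label{kg}
\end{gather}
for $\phi:\R^{1+2}\to\C$ and $A_\mu:\R^{1+2}\to\R$, where $D_\mu=\partial_\mu-iA_\mu$, $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and $\partial_0=\partial_t$. The model goes back to \cite{HKP} and \cite{JW}. It is invariant under the gauge transformations $(\phi,A_\mu)\mapsto(e^{i\chi}\phi,A_\mu+\partial_\mu\chi)$. We impose the temporal gauge $A_0=0$ and prescribe
\begin{equation}\label{data}
(\phi,\partial_t\phi,A_1,A_2)(0)=(\phi_0,\phi_1,a_1,a_2),\qquad \partial_1a_2-\partial_2a_1=2\im(\bar\phi_0\phi_1).
\end{equation}
Throughout, $V$ is smooth on $[0,\infty)$ with polynomially bounded derivatives, $V(0)=0$, and $V(r)\ge-\alpha^2r$ for some $\alpha\ge0$. We fix $p\ge4$ such that
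\begin{equation}\label{growth}
|Df(z)|\lesssim\langle z\rangle^p\qquad(z\in\C).
\end{equation}
One can take $p=4$ if $V$ is a polynomial of degree at most three. This includes $V=0$ and the self-dual potential, a multiple of $r(1-r)^2$. The energy $\int(\sum_\mu|D_\mu\phi|^2+V(|\phi|^2))\,dx$ controls $\phi$ in $H^1$, while scaling suggests the space $\dot H^{1/2}$.

Global solutions for regular data were obtained by Chae and Choe \cite{CC} and by Huh \cite{H}. Global well-posedness for finite energy data is due to Selberg and Tesfahun \cite{ST} in Lorenz gauge, to Oh \cite{O} in Coulomb gauge, and to Pecher \cite{P} in temporal gauge. The last paper is our starting point. It shows that data with $\phi_0\in H^1$, $\phi_1\in L^2$ and $|\nabla|^\epsilon a\in H^{1/2}$ have a unique global solution, and that higher regularity persists.

Below the energy space, only local results seem to be known. Huh and Oh \cite{HO} reached $\phi_0\in H^s$, $s>\frac34$, in Lorenz gauge, and Oh \cite{O} obtained the same range in Coulomb gauge. Cho and Hong \cite{CH} extended this range to the non-abelian system in Lorenz gauge. Data in Fourier-Lebesgue spaces are treated in \cite{P1}. For the related Chern-Simons-Dirac system in Coulomb gauge, an almost critical local result is given in the preprint \cite{CSD}.

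For $\frac12<s<1$ and $0<\sigma\le s-\frac12$, let $\mathcal D^{s,\sigma}$ be the set of all
$$(\phi_0,\phi_1,a)\in H^s\times H^{s-1}\times\dot H^\sigma$$
which satisfy the constraint in (\ref{data}). Here $\dot H^\sigma\subset L^{2/(1-\sigma)}$. These sets contain the data of \cite{P}. We call data \emph{smooth} if $\phi_0,\phi_1$ and $|\nabla|^\epsilon a$ belong to $H^\infty$ for all $\epsilon>0$. Smooth data are dense in $\mathcal D^{s,\sigma}$, and by \cite{P} they have global solutions of the same regularity.

\begin{theorem}\label{T1}
Let $\max(\frac58,1-\frac2p)<s<1$, $0<\sigma\le s-\frac12$ and $\sigma<4s-\frac52$. For every open ball in $\mathcal D^{s,\sigma}$ there is $T>0$ such that the solution map $(\phi_0,\phi_1,a)\mapsto(\phi,\partial_t\phi,A)$ in temporal gauge extends uniquely from smooth data to a continuous map of this ball into $C^0([-T,T],\mathcal D^{s,\sigma})$.
\end{theorem}

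\begin{theorem}\label{T2}
Let $1-\frac1p<s<1$ and $0<\sigma\le s-\frac12$. Then Theorem \ref{T1} holds for every $T<\infty$. In particular, for $p=4$ the system is globally well-posed for all $s\in(\frac34,1)$.
\end{theorem}

\begin{theorem}\label{T3}
Let $p=4$, $\frac12<s<1$, $0<\sigma\le s-\frac12$ and $\sigma>4s-\frac52$. There are $t_0>0$ and smooth data tending to zero in $\mathcal D^{s,\sigma}$ whose solutions in temporal gauge satisfy $\|A^{(n)}(t)\|_{\dot H^\sigma}\to\infty$ for every $t\in(0,t_0]$.
\end{theorem}

\noindent{\bf Remarks.} 1. For $p=4$, Theorems \ref{T1} and \ref{T3} settle the local problem in all spaces $\mathcal D^{s,\sigma}$ off the line $\sigma=4s-\frac52$. If $\sigma>0$ may be chosen freely, the threshold is $s=\frac58$. On the scaling line $\sigma=s-\frac12$ it is $s=\frac23$.

2. The proofs also give local and global well-posedness in Coulomb gauge, in the same ranges of $s$ and with locally Lipschitz dependence on the data.

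3. Uniqueness is understood as uniqueness of the limit of smooth solutions. If $\sigma>1-s$, which is possible whenever $s>\frac34$, the products $A_jD_j\phi$ are classically defined and the limit solves (\ref{cs}), (\ref{kg}) in the sense of distributions.

4. The global range falls short of the local one. For $p=4$ we do not know whether solutions with $\frac58<s\le\frac34$ are global.

\medskip
We work in Coulomb gauge and take all the $D_\mu\phi$ as unknowns; Oh \cite{O} did this with $D_0\phi$. They solve a system of Dirac type whose cubic terms satisfy an algebraic null condition, in the spirit of \cite{AFS}. The global argument is the $I$-method of \cite{CKSTT}, which was applied to other gauge theories in \cite{KRT} and \cite{G}. Instead of adding up energy increments over unit time intervals, we prove a null form estimate on the whole rescaled interval. It comes from an interaction Morawetz identity of the kind used by Planchon and Vega \cite{PV}; compare the div-curl lemma in \cite{TZ}. The idea of bootstrapping such bilinear bounds, uniformly over translations, from density-flux identities is taken from Ifrim and Tataru \cite{IT}.

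We use the following notation. The letters $K,L,M,N,N_j,\lambda$ denote dyadic numbers $\ge1$. The operator $P_{\le M}$ has a smooth radial nonnegative symbol which equals $1$ for $|\xi|\le M$ and $0$ for $|\xi|\ge2M$. We put $P_1=P_{\le1}$, $P_M=P_{\le M}-P_{\le M/2}$, $u^\flat=P_1u$ and $u^\sharp=u-u^\flat$. Translates are written $u^h=u(\cdot-h)$, and $\xi^\perp=(-\xi_2,\xi_1)$. In mixed norms $L^qL^r$ the time variable comes first. The spaces $X^{r,b}_\pm$ have the norm $\|\langle\xi\rangle^r\langle\tau\mp|\xi|\rangle^b\widehat u\|_{L^2}$. For their restrictions to time intervals and the transfer principle we refer to \cite[Section 2.6]{T}.

\section{Reformulation of the problem}
Let $R=\nabla^\perp\Delta^{-1}$ and $\vec J=(J_1,J_2)$. The constraint says that $a=RJ_0(0)-\nabla\chi_0$ for a real function $\chi_0$, which we normalize by $\chi_0(0)=0$. We apply to a smooth solution in temporal gauge the gauge transformation with
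\begin{equation}\label{chi}
\chi(t)=\chi_0+\int_0^tR\cdot\vec J\,dt'.
\end{equation}
From now on $(\phi,A)$ denotes the result. By (\ref{cs}) it is in Coulomb gauge:
\begin{equation}\label{coul}
A_0=R\cdot\vec J,\qquad\vec A=RJ_0,\qquad J_\mu=2\kappa\im(\bar\phi\Psi_\mu),\qquad\Psi_\mu:=D_\mu\phi .
\end{equation}
Here $\kappa=1$, but for later rescaling all estimates will be uniform in $0<\kappa\le1$. The original triple $(\phi,\partial_t\phi,A)$ is $(e^{-i\chi}\phi,\,e^{-i\chi}\Psi_0,\,\vec A-\nabla\chi)$. By definition,
\begin{equation}\label{phi}
\partial_t\phi=\Psi_0+iA_0\phi,\qquad\nabla\phi=\vec\Psi+i\vec A\phi .
\end{equation}

Write $u\in\C^4$ as $(u_0,\vec u,u_3)$ and identify $\C^3$ with $\{u_3=0\}$. The dot product is bilinear, and $\langle u,w\rangle=\operatorname{Re}(u\cdot\bar w)$. Define real matrices by
$$\Gamma(\xi)u=(\xi\cdot\vec u,\ u_0\xi+u_3\xi^\perp,\ \xi^\perp\cdot\vec u),\qquad\Gamma_3u=(-u_3,\,-\vec u^\perp,\,u_0).$$
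Then $\Gamma(\xi)=\xi_1\Gamma_1+\xi_2\Gamma_2$ is symmetric, $\Gamma(\xi)^2=|\xi|^2$, and $\Gamma_3$ is antisymmetric. Let $\LL=\partial_t-\Gamma(\nabla)$. From $[D_\mu,D_\nu]=-iF_{\mu\nu}$ and $i\phi J_\mu=\kappa(|\phi|^2\Psi_\mu-\phi^2\bar\Psi_\mu)$ we find that $\Psi=(\Psi_0,\vec\Psi,0)$ solves
\begin{equation}\label{dirac}
\begin{gathered}
\LL\Psi=\B\Psi-f(\phi)e_0,\qquad e_0=(1,0,0,0),\\
\B u:=i(A_0-\Gamma(\vec A))u+\kappa|\phi|^2\Gamma_3u-\kappa\phi^2\Gamma_3\bar u .
\end{gathered}
\end{equation}
Note that $\langle\B u,u\rangle=0$ pointwise.

For $|v|=1$ the orthogonal projection $\Pi(v)=\frac12(1+\Gamma(v))$ has range $\{(x,xv+yv^\perp,y):x,y\in\C\}$. The bilinear forms
\begin{gather*}
Q_0(u,w)=u_0w_0-\vec u\cdot\vec w+u_3w_3,\qquad Q_3(u,w)=\Gamma_3u\cdot w,\\
Q_j(u,w)=u_jw_0-u_0w_j-u_3(\vec w^\perp)_j+w_3(\vec u^\perp)_j\qquad(j=1,2)
\end{gather*}
vanish when both arguments lie in this range. Hence $Q=(Q_0,\dots,Q_3)$ satisfies
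\begin{equation}\label{null}
|Q(\Pi(v)u,\Pi(v')w)|\lesssim|v-v'||u||w| .
\end{equation}
We have $A_0-\Gamma(\vec A)=\sum_jR_j(J_j-J_0\Gamma_j)$. The null condition is the following identity, which holds for $Z,u\in\C^3$ and $w\in\C^4$ and is checked by multiplying out:
\begin{equation}\label{fierz}
(Z_ju-Z_0\Gamma_ju)\cdot w=Q_j(Z,u)w_0-Q_0(Z,u)w_j+Q_3(Z,w)(\vec u^\perp)_j .
\end{equation}
On $\C^3$, the forms $Q_1,Q_2,Q_3$ are the components of the wedge product up to sign, and $Q(Z,u)w_\nu-Q(Z,w)u_\nu$ is linear in $u\wedge w$. So for $Z,u,w\in\C^3$ each summand of
\begin{equation}\label{three}
\mathcal N(Z,u,w):=|Q(Z,u)||w|+|Q(Z,w)||u|+|Q(u,w)||Z|
\end{equation}
is bounded by a constant times the sum of the other two.

Let $\Pi_\pm$ be the multiplier with symbol $\Pi(\pm\xi/|\xi|)$, so that $\Pi_\pm\LL=(\partial_t\mp i|\nabla|)\Pi_\pm$. For $\C^4$-valued $u$ put $\|u\|_{X^{r,b}}^2=\sum_\pm\|\Pi_\pm u\|^2_{X_\pm^{r,b}}$. This norm is invariant under complex conjugation. We take $b=\frac12+\delta$ and $b'=\frac12-2\delta$ with $\delta>0$ small in terms of $s$ and $p$. For $T\le1$ one has the standard estimate
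\begin{equation}\label{lin}
\|u\|_{X^{0,b}[0,T]}\lesssim\|u(0)\|_{L^2}+T^\delta\|1_{[0,T]}\LL u\|_{X^{0,-b'}} .
\end{equation}

We call a function \emph{$d$-localized} if its spatial Fourier support lies in a square of side $O(d)$, where $d\ge1$.

\begin{lemma}\label{L1}
Suppose that one of the two factors below is $d$-localized, or that the product is projected onto a square of side $O(d)$. Then, for $g$ independent of $t$,
\begin{align}
\|Q(u,w)\|_{L^2_{tx}}&\lesssim d^{1/2}\|u\|_{X^{0,b}}\|w\|_{X^{0,b}},\label{B1}\\
\|gu\|_{L^2_{tx}}&\lesssim d^{1/2}\|g\|_{L^2_x}\|u\|_{X^{0,b}_\pm}.\label{B2}
\end{align}
If $u=P_Mu'$ is $d$-localized, then
\begin{equation}\label{KT}
\|u\|_{L^4L^\infty}\lesssim d^{1/2}M^{1/4}\|u\|_{X^{0,b}_\pm}.
\end{equation}
\end{lemma}
\begin{proof}
By the transfer principle it suffices to treat free waves. Then (\ref{KT}) is the improved Strichartz estimate of Klainerman and Tataru \cite[Appendix A]{KT}; see also \cite{O}.

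For (\ref{B1}), orthogonality allows us to assume that one factor is $d$-localized. We use the classical Cauchy-Schwarz argument (cf. \cite{FK}). Put $\Omega(\xi)=\pm|\xi|\pm'|\xi_0-\xi|$. Its gradient is the difference $v-v'$ appearing in (\ref{null}). So the square of the constant is bounded by the supremum over $(\tau,\xi_0)$ of $\int|\nabla\Omega|\,\delta(\tau-\Omega)\,d\xi$, taken over a square of side $O(d)$. This integral is the length of the part of a conic inside the square, hence it is $O(d)$. For (\ref{B2}) take $\Omega=\pm|\xi|$.
\end{proof}

Let $\vartheta\in C_c^\infty(\R^n)$, $n\in\{2,3\}$, be a tensor product of even real functions whose integer translates sum to $1$. The \emph{lattice multipliers of side $d$} are the operators $E_j$, $j\in\mathbb Z^n$, with symbols $\vartheta(\cdot/d-j)$. If $k$ is the kernel of $E_0$, then pointwise
\begin{equation}\label{bessel}
\sum_j|E_ju|^2\lesssim\int|u^h|^2|k(h)|\,dh .
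\end{equation}
This well-known inequality (cf. \cite{R}) follows from Parseval's identity for the periodization of $h\mapsto k(h)u(x-h)$.

Our norms depend on two parameters, a dyadic number $N\ge1$ and $q\in[2,\infty)$. No constant will depend on $N$. Put
\begin{equation}\label{I}
c_M=\max(1,M/N)^{1-s},\qquad I^2=(1-4^{s-1})\sum_{M\ge N}c_M^{-2}P_{\le M}^2 .
\end{equation}
The symbol of $I$ equals $1$ for $|\xi|\le N$ and is comparable to $c_M^{-1}$ for $|\xi|\sim M$. Let
$$\|\phi\|_\HH=\|\phi^\flat\|_{L^q}+\|I\phi^\sharp\|_{H^1}.$$
For $M\ge2$ the function $P_M\phi$ depends only on $\phi^\sharp$, and $\|P_M\phi\|_{L^2}\lesssim M^{-1}c_M\|\phi\|_\HH$. For all $M$ we have $\|P_M\phi\|_{L^\infty}\lesssim c_M\|\phi\|_\HH$. If $N=1$ and $q=2$, then $\HH=H^s$ and $\|I\Psi\|_{L^2}\sim\|\Psi\|_{H^{s-1}}$.

\begin{lemma}\label{L2}
Let $\frac12<s<1$ and $\|\phi\|_\HH,\|\phi'\|_\HH,\|I\Psi\|_{L^2}\le1$. Let $A$ be any of the $A_\mu$ given by (\ref{coul}). Then for $M\ge2$
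\begin{gather}
\|A^\flat\|_{L^\infty}+\|\nabla A^\flat\|_{L^2}\lesssim1,\qquad\|P_MA\|_{L^2}\lesssim M^{-1}c_M^2\log M,\label{A}\\
\|(A\phi')^\flat-A^\flat\phi'^\flat\|_{L^2}\lesssim1,\qquad\|P_M(A\phi')\|_{L^2}\lesssim M^{-1}c_M^3\log^2M .\label{Aphi}
\end{gather}
Moreover $\|(\phi\phi')^\flat\|_{L^\infty}\lesssim1$. If $s>\frac34$, then $\|P_M(\B\Psi)\|_{L^2}\lesssim c_M^3\log^2(2M)$ for all $M$. If $N=1$ and $q=2$, then $\|A\|_{\dot H^\sigma}\lesssim1$ for $0<\sigma<2s-1$.
\end{lemma}
\begin{proof}
We use the Littlewood-Paley trichotomy, Bernstein's inequality, and $c_K\le(K/M)^{1-s}c_M$ for $K\ge M$. For all $M\ge1$,
$$\|P_MJ\|_{L^2}\lesssim c_M\sum_{K\lesssim M}c_K+M\sum_{K\gg M}K^{-1}c_K^2\lesssim c_M^2\log(2M).$$
The kernel of $P_1R$ is $O(\langle x\rangle^{-1})$, so it lies in $L^\infty\cap L^{2q/(q-2)}$. By H\"older's inequality, $\|A^\flat\|_{L^\infty}\lesssim1+\sum_KK^{-1}c_K^2$. This proves (\ref{A}). If $q=2$, then also $\|J^\flat\|_{L^1}\lesssim1$, which gives the last assertion.

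Every dyadic product in $A\phi'$ other than $A^\flat\phi'^\flat$ has its higher frequency factor in $L^2$. The low-high and high-low products contribute $M^{-1}c_M^3\log^2(2M)$ at frequency $M\ge1$. The high-high products contribute $M\sum_{K\gg M}K^{-2}c_K^3\log K$. Finally,
$$(A^\flat\phi'^\flat)^\sharp=A^\flat P_1\phi'^\sharp-[P_1,A^\flat]\phi'^\flat$$
is bounded in $L^2$ by $\|A^\flat\|_{L^\infty}\|\phi'^\sharp\|_{L^2}+\|\nabla A^\flat\|_{L^2}\|\phi'^\flat\|_{L^\infty}$. This proves (\ref{Aphi}).

In the same way, $\|P_M(\phi\phi'-\phi^\flat\phi'^\flat)\|_{L^2}\lesssim M^{-1}c_M^2\log(2M)$. So all coefficients of $\B$ are bounded at low frequency and obey the second bound of (\ref{A}) at high frequency. One more trichotomy gives the bound for $\B\Psi$. Its high-high part is $M\sum_{K\gg M}K^{-1}c_K^3\log K$.
\end{proof}

Now let $s>\frac58$ and fix $\rho\in[\frac14,2s-1)$. On a time interval of length at most $1$ we set $\|\Psi\|_X=\|I\Psi\|_{X^{0,b}}$ and
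$$\|\phi\|_Y=\|\phi^\flat\|_{L^\infty L^q}+\inf_{\phi^\sharp=\phi^++\phi^-+\phi^0}\Big(\sum_\pm\|I\phi^\pm\|_{X_\pm^{1,b}}+\|I\phi^0\|_{L^\infty H^{1+\rho}}\Big).$$
For a solution, $\phi^\sharp=\Delta^{-1}\dv\vec\Psi^\sharp+i\Delta^{-1}\dv(\vec A\phi)^\sharp$. We take the last term as $\phi^0$. Since $c_M^2\le M^{2-2s}$, (\ref{Aphi}) gives
\begin{equation}\label{Y}
\|\phi\|_Y\lesssim\|\Psi\|_X+\|\phi^\flat\|_{L^\infty L^q}+\|\phi\|_{L^\infty\HH}^2\|\Psi\|_X .
\end{equation}
The corresponding bound holds for differences of solutions.

For $\phi^\pm$ we interpolate (\ref{KT}) with the $L^\infty L^2$ and $L^\infty L^\infty$ bounds. For $\phi^0$ we use Bernstein's inequality and $\rho\ge\frac14$. This yields, for $M\ge2$ and $r_0\ge2$,
\begin{equation}\label{Str}
\|P_M\phi\|_{L^{q_0}L^{r_0}}\lesssim M^{\gamma-1}c_M\|\phi\|_Y,\qquad\gamma=\max\Big(1-\frac2{r_0}-\frac1{q_0},\ \frac34\Big(1-\frac2{r_0}\Big)\Big).
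\end{equation}
Next let $g$ be one of the three parts of $P_M\phi$, $M\ge2$. Let $[g]$ denote $\|g\|_{X^{0,b}_\pm}$ for the wave parts and $M^{1/4}\|g\|_{L^2_{tx}}$ for the third part. Then $[g]\lesssim M^{-1}c_M\|\phi\|_Y$, and $[g]^2$ is additive over disjoint frequency squares. If $g$ or $w$ is $d$-localized, then
\begin{equation}\label{B3}
\|gw\|_{L^2_{tx}}\lesssim d^{1/2}M^{1/4}[g]\,\|w\|_{L^\infty L^2}.
\end{equation}
Indeed, we may assume $d\le M$. Split $g$ into squares of side $d$, use orthogonality of the products, and bound each piece in $L^2L^\infty$ by (\ref{KT}) or Bernstein's inequality. The estimate is trivially true for $g=\phi^\flat$, $M=d=1$ and $[g]=\|g\|_{L^\infty}$.

\section{Proof of Theorem \ref{T1}}
The system is invariant under $(t,x_1,x_2)\mapsto(-t,-x_1,x_2)$, so we only consider positive times. All norms in this section refer to $[0,T]$ with $T\le1$.

\Claim1 \emph{Let $\Psi$ and $u$ take values in $\C^3$, and let $A$ be given by (\ref{coul}). For all $N$ and $q$,}
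\begin{align*}
\|1_{[0,T]}I((A_0-\Gamma(\vec A))u)\|_{X^{0,-b'}}&\lesssim\|\phi\|_Y\|\Psi\|_X\|u\|_X,\\
\|1_{[0,T]}I(\phi\phi'\Gamma_3u)\|_{X^{0,-b'}}&\lesssim\|\phi\|_Y\|\phi'\|_Y\|u\|_X .
\end{align*}
Normalize $\phi,\phi',\Psi$ to have norm one. All norms are invariant under conjugation, so we omit the bars. By Lemma \ref{L2}, the coefficients $A^\flat$ and $(\phi\phi')^\flat$ are bounded together with their derivatives. Hence they are harmless multipliers.

Let $\mathcal C$ be the part of the coefficient with output frequency $\lambda\ge2$ in which $\phi$ has frequency $N_1$ and $\Psi$ (or $\phi'$) has frequency $N_2$. Put $L=\max(N_1,N_2)$. Then $\lambda\lesssim L\lesssim\max(\lambda,N_1)$. Let $u$ and the dual function $w$ have frequencies $N_3$ and $N_4$, and put $n=\min(\lambda,N_3,N_4)$. We show that
\begin{equation}\label{dyadic}
\Big|\int_0^T\!\!\int\mathcal Cu\cdot w\,dx\,dt\Big|\lesssim N_1^{-1/4}L^{-1/2}c_{N_1}c_{N_2}\Big(\frac n\lambda\Big)^{1/2}\|u\|_{X^{0,b}}\|w\|_{X^{0,b}} .
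\end{equation}

In the second estimate we may assume $N_1\le N_2$, and the case $L=1$ is trivial. Otherwise (\ref{Str}) bounds $P_{N_1}\phi\,P_L\phi'$ in $L^2_{tx}$ by $N_1^{-1/4}L^{-1}c_{N_1}c_L$. By (\ref{B1}), $\|P_\lambda Q_3(u,w)\|_{L^2}\lesssim n^{1/2}\|u\|_{X^{0,b}}\|w\|_{X^{0,b}}$. Since $\lambda\lesssim L$, this gives (\ref{dyadic}).

In the first estimate, split $P_{N_1}\phi$ into its three parts $g$, or put $g=\phi^\flat$ if $N_1=1$. Decompose every factor of frequency $\gg\lambda$ into squares of side $\lambda$. The squares are paired within $(g,\Psi)$ and within $(u,w)$, so they can be summed by the Cauchy-Schwarz inequality. We may thus assume that $g,u,w$ are $d_1$-, $d_3$-, $d_4$-localized, where $d_j=\min(\lambda,N_j)$.

The kernel of $P_\lambda R$ has $L^1$-norm $O(\lambda^{-1})$. By (\ref{fierz}) it remains to bound, uniformly in $y\in\R^2$, integrals of
$$g^y\,Q(P_{N_2}\Psi^y,u)\,w_\nu\qquad\text{and}\qquad g^y\,Q(P_{N_2}\Psi^y,w)\,u_\nu .$$
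By symmetry we consider the first one. If $d_3\le d_4$, we apply (\ref{B1}) with $d=d_3$ and (\ref{B3}) with $d=d_1$. If $d_4<d_3$, the product $g^yw_\nu$ is $\max(d_1,d_4)$-localized. We then apply (\ref{B1}) with $d=\max(d_1,d_4)$ and (\ref{B3}) with $d=\min(d_1,d_4)$. In both cases the resulting constant is
$$\lambda^{-1}(d_1n)^{1/2}N_1^{-3/4}c_{N_1}c_{N_2}.$$
As $d_1/\lambda\lesssim N_1/L$, this proves (\ref{dyadic}).

The left side of (\ref{dyadic}) is also $O(L^3\|u\|_{X^{0,b}}\|w\|_{L^2})$, by Bernstein's inequality. By interpolation we may therefore replace $\|w\|_{X^{0,b}}$ by $\|w\|_{X^{0,b'}}$ at the cost of a factor $L^{O(\delta)}$. We have
$$N_1^{-1/4}L^{-1/2}c_{N_1}c_{N_2}\le L^{-\min(2s-\frac54,\,s-\frac12)}.$$
The operator $I$ contributes a factor $c_{N_3}/c_{N_4}$. It is bounded unless $N_4\ll N_3\sim\lambda$, and in that case it is absorbed by $(n/\lambda)^{1/2}$. Finally, either $N_3\sim N_4$ or $N_3,N_4\lesssim L$. So the dyadic sum converges for small $\delta$, and Claim 1 follows.

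\medskip
In the rest of this section $N=1$ and $q=2$.

\Claim2
$$\|1_{[0,T]}(f(\phi)-f(\phi'))e_0\|_{X^{s-1,-b'}}\lesssim\|\phi-\phi'\|_{L^\infty L^2}+(\|\phi\|_Y+\|\phi'\|_Y)^p\|\phi-\phi'\|_Y .$$
Let $1/r=1-s/2$ and $1/q_1=1-2\delta$. By Sobolev's embedding, $L^{q_1}L^r$ and $L^{q_1}L^2$ are contained in $X^{s-1,-b'}$. By (\ref{growth}) it suffices to show $Y\subset L^{(p+1)q_1}L^{(p+1)r}$. For small $\delta$ this follows from (\ref{Str}) if
$$1-\frac{3-s}{p+1}<s\qquad\text{and}\qquad\frac34\Big(1-\frac{2-s}{p+1}\Big)<s .$$
The first condition is $s>1-\frac2p$. The second is $s>\frac{3p-3}{4p+1}$. This number is less than $\frac58$ for $p\le7$ and less than $1-\frac2p$ for $p\ge5$.

\Claim3 \emph{For every $r$ there is $T>0$ such that any two smooth solutions with $\|\phi(0)\|_{H^s}+\|\Psi(0)\|_{H^{s-1}}\le r$ satisfy}
$$\|\phi-\phi'\|_Y+\|\Psi-\Psi'\|_X\lesssim_r\|(\phi-\phi')(0)\|_{H^s}+\|(\Psi-\Psi')(0)\|_{H^{s-1}} .$$
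Fix $s'\in(\frac{1+s}3,s)$. Put $x=\|\Psi\|_X$, $z=\|\phi\|_{L^\infty H^s}$ and $z'=\|\phi\|_{L^\infty H^{s'}}$. Then
\begin{gather*}
x\lesssim\|\Psi(0)\|_{H^{s-1}}+T^\delta C(x,z),\qquad z\lesssim x+z'+z'^2x,\\
z'\le\|\phi(0)\|_{H^s}+T^{s-s'}C(x,z).
\end{gather*}
The first inequality follows from (\ref{lin}), (\ref{Y}) and Claims 1 and 2. The second follows from (\ref{phi}) and from (\ref{Aphi}) at regularity $s'$. For the third, (\ref{phi}) gives $\|\phi(t)-\phi(0)\|_{H^{s-1}}\le TC(x,z)$, and we interpolate with the $H^s$ bound.

For smooth solutions $x$ and $z$ are continuous in $T$, and they are bounded in terms of $r$ as $T\to0$. A continuity argument therefore bounds them for some $T=T(r)$. The norms $\tilde x,\tilde z,\tilde z'$ of the difference then satisfy, with $D$ the right side of the claim,
$$\tilde x\lesssim_rD+T^\delta(\tilde x+\tilde z),\qquad\tilde z\lesssim_r\tilde x+\tilde z',\qquad\tilde z'\lesssim_rD+T^{s-s'}(\tilde x+\tilde z).$$
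Shrinking $T$ and using (\ref{Y}) proves the claim.

\medskip
To return to the temporal gauge, we choose $\rho$ such that $\sigma<2s+\rho-\frac32$. This is possible because $\sigma<4s-\frac52$.

\Claim4 \emph{For $\phi\in Y$ and $\C^3$-valued $\Psi\in X$, define $A_0$ by (\ref{coul}). Then}
$$\sup_{t\le T}\Big(\Big\|\int_0^tA_0\,dt'\Big\|_{L^\infty}+\Big\|\nabla\int_0^tA_0\,dt'\Big\|_{\dot H^\sigma}\Big)\lesssim_T\|\phi\|_Y\|\Psi\|_X .$$
Low frequencies are covered by (\ref{A}). Since $H^{1+\sigma}\subset L^\infty$, it suffices to sum $\lambda^{\sigma-1}\|P_\lambda\int_0^t\curl\vec J\,dt'\|_{L^2}$ over $\lambda\ge2$. We include $\phi^\flat$ in $\phi^0$ and write
$$\vec\Psi=\nabla\psi+Z,\qquad\psi=\Delta^{-1}\dv\vec\Psi^\sharp\in X_+^{s,b}+X_-^{s,b}.$$

We first show $Z\in L^2H^{s-1+b}$. Let $z(t,\xi)$ be the spatial Fourier transform of $\vec\Psi$, multiplied by $\xi^\perp/|\xi|$. Because $\Psi_3=0$, it equals the Fourier transform of $\pm2(\Pi_\pm\Psi)_3$ for \emph{both} signs. So both functions $h_\pm=e^{\mp it|\xi|}z$ are controlled in $H^b(0,T)$. For $t'=t\pm|\xi|^{-1}$ we have
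$$|z(t)|\lesssim|h_+(t')-h_+(t)|+|h_-(t')-h_-(t)|.$$
Hence $\|z\|_{L^2(0,T)}\lesssim|\xi|^{-b}\sum_\pm\|h_\pm\|_{H^b(0,T)}$ for $|\xi|\ge2/T$, as required.

Let $n\le L$ be the frequencies of the two factors in $\vec J$. The form $\curl(\bar\phi\nabla\psi)$ has symbol $\xi\wedge\xi'=O(\lambda n)$. Test against $g\in L^2_x$. If one factor is a wave, pair it with $g$ by (\ref{B2}) with $d=\min(\lambda,n)$, and put the other factor in $L^2_{tx}$. This applies to a bounded symbol as well, because the norms depend only on the moduli of the Fourier transforms. If neither factor is a wave, use Bernstein's inequality. The contributions of the pairs $(\phi^0,\psi)$, $(\phi^\pm,Z)$ and $(\phi^0,Z)$ are then bounded by
$$L^{\sigma-s}n^{\frac32-s-\rho},\qquad L^{\sigma+1-s-b}n^{\frac12-s},\qquad L^{\sigma+1-s-b}n^{1-s-\rho},$$
respectively. Each of these is at most a negative power of $L$, because $\sigma\le s-\frac12$, $b>\frac12$ and $\sigma<2s+\rho-\frac32$.

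For the pair $(\phi^\pm,\psi)$ we need a second bound. By the transfer principle it suffices to consider free waves multiplied by factors $e^{it\tau_j}$. Decompose both into annuli $|\xi|=k+O(1)$ and $|\xi'|=k'+O(1)$, as in \cite{T1}. The time integral gives a factor $\langle\tau_0\pm k\pm'k'\rangle^{-1}$ with a constant $\tau_0$. The map $\xi\mapsto(|\xi|,|\xi_0-\xi|)$ is two-to-one, and its Jacobian is $|\xi\wedge\xi'|/(|\xi||\xi'|)$ with $\xi'=\xi_0-\xi$. Thus the integral of $|\xi\wedge\xi'|^2$ over the intersection of two annuli is $O(\lambda n\cdot nL)$.

By the Cauchy-Schwarz inequality and Schur's test in $(k,k')$, the bilinear constant is $O(n(\lambda L)^{1/2}\log(2L))$. The method of the previous paragraph gives $O(\lambda^{3/2}n)$. So this pair contributes at most
$$\lambda^\sigma n^{1-s}L^{-s}\min(\lambda,L/\lambda)^{1/2}\log(2L)\lesssim L^{\frac54-2s+\frac\sigma2}\log(2L).$$
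The exponent is negative because $\sigma<4s-\frac52$. Claim 4 follows.

\medskip
We now complete the proof. Let $r=2/(1-\sigma)>2$. If $\chi$ is real and $\nabla\chi\in L^r$, then multiplication by $e^{i\chi}$ is bounded on $L^2$ and $H^1$. By duality and interpolation it is bounded on $H^s$ and $H^{s-1}$. If $\nabla\chi^{(n)}\to\nabla\chi$ in $L^r$ and $\chi^{(n)}\to\chi$ locally uniformly, then these operators converge strongly.

By Lemma \ref{L2}, $RJ_0(0)\in\dot H^\sigma$ depends continuously on $(\phi_0,\phi_1)$. Approximating $\phi_0,\phi_1,\chi_0$ by test functions therefore shows that smooth data are dense.

Let smooth data converge in $\mathcal D^{s,\sigma}$. Then $\nabla\chi_0$ converges in $\dot H^\sigma\subset L^r$, and $\chi_0$ converges locally uniformly by Morrey's inequality. So the Coulomb data $(\phi(0),\Psi(0))$ converge in $H^s\times H^{s-1}$. By Claim 3, $(\phi,\Psi)$ converges in $Y\times X$, on an interval depending only on the size of the data. By Lemma \ref{L2} and Claim 4, $\vec A$ and $\nabla\chi$ converge in $C^0\dot H^\sigma$, and $\chi$ converges locally uniformly. Hence $(e^{-i\chi}\phi,e^{-i\chi}\Psi_0,\vec A-\nabla\chi)$ converges in $C^0([0,T],\mathcal D^{s,\sigma})$. This holds for every convergent sequence of smooth data, which proves Theorem \ref{T1}. \qed

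\section{Proof of Theorem \ref{T2}}
Fix $T_*<\infty$. It suffices to bound $\|\phi\|_{H^s}+\|\Psi\|_{H^{s-1}}$ on $[0,T_*]$ for smooth solutions, in terms of $T_*$ and the initial value of this norm. Claims 3 and 4 can then be iterated, and the last paragraph of Section 3 applies on $[0,T_*]$.

Choose $\epsilon>0$ with $p(1-s+\epsilon)\le1-10\epsilon$. For large $\Lambda$ put
$$E=\Lambda^{2(1-s+\epsilon)},\qquad\ell=E^{p/4},\qquad N\sim\Lambda/\ell,\qquad q=4/\epsilon .$$
We replace $\phi$ by $E^{-1/2}\phi(\cdot/\ell)$ and $A$ by $\ell^{-1}A(\cdot/\ell)$. The new functions solve (\ref{coul})--(\ref{dirac}) with $\kappa=E/\ell\le1$ and potential $\ell^{-2}E^{-1}V(Er)$, which we again call $V$. Condition (\ref{growth}) holds uniformly in $\Lambda$. The time interval becomes $[0,\ell T_*]$, and
\begin{equation}\label{TN}
\ell T_*/N\lesssim T_*\Lambda^{-10\epsilon}.
\end{equation}

Let $m=(1+\alpha^2)\ell^{-2}$. Put $V_1(r)=V(r)+mr\ge\ell^{-2}r$ and $f_1(z)=f(z)+mz$. The modified energy is
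$$\mathcal E(t)=\|I\Psi(t)\|_{L^2}^2+\int V_1(|\phi(t)|^2)\,dx .$$
Undoing the scaling and using $H^s\subset L^{p+2}$, we find
$$\mathcal E(0)\le C_0\Lambda^{2-2s}/E=C_0\Lambda^{-2\epsilon},\qquad\|\phi(0)\|_\HH\lesssim E^{-1/2}\ell^{2/q}\Lambda^{1-s}\le\Lambda^{-\epsilon/2}.$$
The constants depend only on the size of the original data. Put $\eta^2=4C_0e^{(1+\alpha^2)T_*}\Lambda^{-2\epsilon}$ and assume
\begin{equation}\label{boot}
\mathcal E\le\eta^2\quad\text{on }[0,T],\qquad\text{where }T\le\ell T_* .
\end{equation}
We shall improve this to $\mathcal E\le\eta^2/2$ for large $\Lambda$. By continuity, (\ref{boot}) then holds with $T=\ell T_*$. Together with Claim 5 below and $\|\phi\|_{L^2}\le\ell\eta$, this gives the desired bound.

\Claim5 \emph{On every subinterval of $[0,T]$ of length at most $1$, and for $M\ge2$,}
$$\|\Psi\|_X+\|f(\phi)\|_{L^2L^2}\lesssim\eta,\qquad\|\phi\|_Y\lesssim\Lambda^{\epsilon/2}\eta,\qquad\|P_Mf(\phi)\|_{L^1L^2}\lesssim c_M/M .$$
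As long as $\|\phi(t)\|_\HH\le1$, (\ref{phi}) and (\ref{Aphi}) give
\begin{equation}\label{cov}
\|I\phi^\sharp\|_{H^1}+\|(\nabla-i\vec A^\flat)\phi^\flat\|_{L^2}\lesssim\eta .
\end{equation}
The diamagnetic and Gagliardo-Nirenberg inequalities, with $\|\phi\|_{L^2}\le\ell\eta$, imply $\|\phi^\flat\|_{L^q}\lesssim\ell^{2/q}\eta$. By continuity in $t$, we obtain (\ref{cov}) and $\|\phi(t)\|_\HH\lesssim\Lambda^{\epsilon/2}\eta\ll1$ on all of $[0,T]$.

Let $g(t)=1+\sum_M\|P_M\phi(t)\|_{L^\infty}$. Since $1-s<1/p$, (\ref{Str}) gives $\|g\|_{L^p}\lesssim1+\|\phi\|_Y$. The function $V_1(|z|^2)$ is nonnegative, its gradient is $2f_1$, and its Hessian is $O(\langle z\rangle^p)$. Taylor's formula with increment $-cf_1(z)\langle z\rangle^{-p}$, for small $c>0$, yields Glaeser's inequality
$$|f_1(z)|^2\lesssim\langle z\rangle^pV_1(|z|^2).$$
Hence $\|f(\phi)\|_{L^2_x}\lesssim g^{p/2}\eta$. With $x=\|\Psi\|_X$ and $y=\|\phi\|_Y$, Claim 1, (\ref{lin}) and (\ref{Y}) now give
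$$x\lesssim\eta(1+y)^{p/2}+(xy+y^2)x,\qquad y\lesssim x+\Lambda^{\epsilon/2}\eta .$$
A continuity argument in the length of the interval proves all assertions but the last.

Put $\phi'=P_{\le M}\phi$. Then $\|f(\phi)-f(\phi')\|_{L^2_x}\lesssim g^pc_M/M$, and in particular $\|f(\phi')\|_{L^2_x}\lesssim g^p$. Since $f(e^{i\theta}z)=e^{i\theta}f(z)$,
$$\nabla f(\phi')=Df(\phi')(\nabla-i\vec A^\flat)\phi'+i\vec A^\flat f(\phi').$$
By (\ref{cov}) this is $O(g^pc_M)$ in $L^2_x$. The last assertion follows.

\medskip
For Claims 6 and 7 we assume $T\ge2$. By (\ref{TN}) we have $T\le N$. As $s>\frac34$,
\begin{equation}\label{num}
T^{1/2}c_M^2\le(N+M)^{1/2}.
\end{equation}
The symbol $\lessapprox$ allows a loss of a fixed power of the logarithm of $N$ plus the largest frequency involved. Unless stated otherwise, norms are taken over $\R^{1+2}$.

Let $\Psi^T=1_{[0,T]}\Psi$ and
$$\Xi(K,K')=c_Kc_{K'}\,(N+\min(K,K'))^{1/2}(N+\max(K,K'))^\epsilon .$$
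Let $\beta$ be the smallest number $\ge1$ such that
\begin{equation}\label{beta}
\|Q(P_K\Psi^T,P_{K'}\Psi')\|_{L^2}\le\beta\,\Xi(K,K')
\end{equation}
for all $K,K'$ and all space-time translates $\Psi'$ of $\Psi^T$ or of its conjugate. It is finite because the solution is smooth. Our aim is to show $\beta\lesssim1$. Summing (\ref{B1}) over unit intervals would only give the factor $(T\min(K,K'))^{1/2}$.

Take time cutoffs $0\le\zeta\le\tilde\zeta\le1$ with bounded derivatives and support in $[0,T]$, such that $\zeta=1$ on $[1,T-1]$ and $\tilde\zeta=1$ on the support of $\zeta$. Put
$$U=\zeta\Psi,\qquad\tilde U=\tilde\zeta\Psi,\qquad\varphi=\tilde\zeta\phi,\qquad\tilde\B=\tilde\zeta^2\B .$$
Thus $\tilde\B$ is formed from $(\varphi,\tilde U)$ as $\B$ is from $(\phi,\Psi)$. We have $\LL U=\tilde\B U+G$ with $G=\zeta'\Psi-\zeta f(\phi)e_0$. By Lemma \ref{L2} and Claim 5,
\begin{equation}\label{LU}
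\begin{aligned}
\|P_M\LL U\|_{L^2}+\|P_M\LL\tilde U\|_{L^2}&\lessapprox T^{1/2}c_M^3&&(M\ge1),\\
\|P_MG\|_{L^1L^2}&\lesssim(1+T/M)c_M&&(M\ge2).
\end{aligned}
\end{equation}

For $1\le d\ll M$, let $E_j$ be the space-time lattice multipliers of side $d$. Let $\mathcal S(d,M)$ be the family of operators $P_S=E_j+E_{-j}$ for which the support of the symbol of $E_j$ meets
$$\{M/2\le|\xi|\le2M,\ |\tau-|\xi||\le d\}.$$
The $P_S$ have real kernels, and each spatial square of side $d$ meets $O(1)$ of their supports. Hence $\sum_S\|P_SU(t)\|_{L^2_x}^2\lesssim c_M^2$ for every $t$.

\Claim6 \emph{Let $(P_S)$ be the family $\mathcal S(d,M)$, or the single operator $P_{\le M}$ with $d=M$. Then}
$$\sum_S\big\|\langle[P_S,\tilde\B]U,P_SU\rangle\big\|_{L^1}\lessapprox\beta\,d^{-1}T^{1/2}(N+M)^{\frac12+\epsilon}c_M^4 .$$

\emph{Step 1: admissible functions.} We call a $\C^3$-valued function $Z$, or its conjugate, \emph{admissible at frequency $K$} if $Z=k*P_K\tilde U+r$. Here $k$ is a measure on $\R^{1+2}$ of mass $O(1)$, and $r$ has spatial frequency $O(K)$ with $\|r\|_{L^2}\lessapprox K^{-1}T^{1/2}c_K^3$. We use (\ref{beta}) for the first part, and Bernstein's inequality with (\ref{num}) for $r$. This gives
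\begin{equation}\label{adm}
\|Z\|_{L^2}\lessapprox T^{1/2}c_K,\qquad\|Q(Z,P_{K'}U^h)\|_{L^2}\lessapprox\beta\,\Xi(K,K').
\end{equation}
Write $\delta_hu=u^h-u$ for $h\in\R^{1+2}$. The following three facts hold.

(a) The function $(K|h|)^{-1}\delta_hP_K\tilde U$ is admissible. Indeed, on the part with $|\tau|\lesssim K$, the operator $\delta_h$ is a convolution of mass $O(K|h|)$. On the remaining part $\LL$ is elliptic, so its space-time gradient is bounded by (\ref{LU}).

(b) For $K\ge2$, the functions $KP_K\varphi$ and $|h|^{-1}\delta_hP_K\varphi$ are sums of $O(1)$ components of admissible functions. This follows from (\ref{phi}) and (\ref{Aphi}).

(c) Both $P_K\varphi$ and $(K|h|)^{-1}\delta_hP_K\varphi$ are $O(c_K)$ in $L^\infty$. They are $O(c_K/K)$ in $L^\infty L^2$ for $K\ge2$, and $O(1)$ in $L^\infty L^q$ for $K=1$. This again follows from (\ref{phi}) and Lemma \ref{L2}.

\emph{Step 2: the coefficients.} Write $\tilde\B=\sum_L\B_L$, where $L$ is the larger of the frequencies of the two factors. Then $\B_L$ has spatial frequency $O(L)$. Let $\mathcal C$ be $\B_L$ or $(L|h|)^{-1}\delta_h\B_L$. We claim that for $u,w\in\C^3$ the quantity $|\langle\mathcal Cu,w\rangle|$ is bounded pointwise by $O(\log^2(2L))$ terms of the form
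\begin{equation}\label{terms}
\frac{c_L}L\Big(\int\mathcal N(Z^y,u,w)^2\,d\mathsf m(y)\Big)^{1/2}\qquad\text{or}\qquad\gamma(t)|u||w| .
\end{equation}
Here $\mathsf m$ is a probability measure on $\R^2$, $Z$ is admissible at a frequency at most $L$, and $\|\gamma\|_{L^2}\lessapprox T^{1/2}c_L^2/L$. The vectors $u,w$ may be conjugated.

By the Leibniz rule for $\delta_h$ and (a)--(c), it is enough to consider $\B_L$. Take first a term $P_\lambda R(P_{N_1}\bar\varphi\,P_{N_2}\tilde U)$ with $\lambda\ge2$. The kernel of $P_\lambda R$ is bounded by a multiple of $\lambda^{-1}d\mathsf m$, where $d\mathsf m=c\lambda^2\langle\lambda y\rangle^{-3}dy$. By (c),
$$\lambda^{-1}\Big(\int|P_{N_1}\varphi^y|^2\,d\mathsf m(y)\Big)^{1/2}\lesssim\frac{c_{N_1}}{\max(\lambda,N_1)}\lesssim\frac{c_L}L .$$
So (\ref{fierz}) and the Cauchy-Schwarz inequality give a term of the first form. For $\lambda=1$ the kernel lies in $L^\infty\cap L^{2q/(q-2)}$, and we obtain the second form with $\gamma=L^{-1}c_L\|Z(t)\|_{L^2_x}$.

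In a term $P_{N_1}\varphi\,P_L\varphi\,Q_3(u,w)$ with $N_1\le L$ and $L\ge2$, we use (c) for the first factor and (b) for the second. This gives the first form with a point mass $\mathsf m$. For $L=1$ it gives the second form.

\emph{Step 3: summation.} Put $u_S=P_SU$ and
$$M'=\max(L,M),\qquad\mathsf n=\max(1,\min(L,M)/d).$$
In $[P_S,\B_L]U$ we may replace $U$ by $U_S=\tilde P_SP_{\le CM'}U$. Here $\tilde P_S$ is a spatial multiplier which equals $1$ on the $O(L)$-neighbourhood of the spatial support of $P_S$. For $L\le M$ we take it to be a sum of $O(1)$ spatial lattice multipliers of side $\max(d,L)$. Each of these occurs for $O(\mathsf n^2)$ indices $S$. For $L>M$ we take $\tilde P_S=1$, and there are $O(\mathsf n^2)$ indices in all.

The kernels $k_S$ of the $P_S$ are real, and they are dominated by a single measure $\mathsf k$ with $\int(1+d|h|)\,d\mathsf k\lesssim1$. Thus
\begin{equation}\label{comm}
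|\langle[P_S,\B_L]U,u_S\rangle|\lesssim\int|\langle(\delta_h\B_L)U_S^h,u_S\rangle|\,d\mathsf k(h).
\end{equation}
Let $\Theta=\beta c_Lc_M(N+M)^{1/2}(N+M')^\epsilon$. We apply (\ref{bessel}) at each point, with the other argument of $Q$ frozen, and then use (\ref{adm}). In the norm of $L^2(\R^{1+2};\ell^2_S)$ this gives
\begin{gather*}
\|u_S\|\lesssim T^{1/2}c_M,\qquad\|U_S^h\|\lesssim\mathsf nT^{1/2}c_{M'},\qquad\|Q(Z,u_S)\|\lessapprox\Theta,\\
\|Q(Z,U_S^h)\|\lessapprox\mathsf n\Theta\quad(L\le M),\qquad\|Q(U_S^h,u_S)\|\lessapprox\Theta\quad(L>M).
\end{gather*}
For $L\le M$ we bound $\mathcal N(Z^y,U_S^h,u_S)$ by the first two summands in (\ref{three}). For $L>M$ we bound it by the last two, and we use $\|\cdot\|_{\ell^1_S}\lesssim\mathsf n\|\cdot\|_{\ell^2_S}$ for the last one. In either case, a term of the first form in (\ref{terms}), summed over $S$ and integrated, is
$$\lessapprox L^{-1}c_L\,\mathsf n\,\Theta\,T^{1/2}c_{M'} .$$
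A term of the second form is $\lessapprox L^{-1}c_L^2\,\mathsf n\,Tc_{M'}c_M$, which is smaller.

The difference $\delta_h$ in (\ref{comm}) supplies the factor $\int\min(1,L|h|)\,d\mathsf k\lesssim\min(1,L/d)$. Moreover $\mathsf n\min(1,L/d)=\min(L,M)/d$. So the contribution of $\B_L$ is
$$\lessapprox\beta\,d^{-1}T^{1/2}(N+M)^{1/2}c_M\cdot\frac{\min(L,M)}L\,c_{M'}^3(N+M')^\epsilon .$$
Since $3(1-s)+\epsilon<1$, summation over $L$ proves Claim 6.

\Claim7 $\beta\lesssim1$.

\emph{Step 1: density-flux identities.} Let $P_S=E_j+E_{-j}\in\mathcal S(d,M)$ and $u_S=P_SU$. Since $\langle\tilde\B u_S,u_S\rangle=0$,
\begin{equation}\label{flux}
\partial_t|u_S|^2=\sum_{i=1}^2\partial_i\langle\Gamma_iu_S,u_S\rangle+g_S,\qquad g_S=2\langle[P_S,\tilde\B]U+P_SG,u_S\rangle .
\end{equation}
Put $r_S=\Pi_-E_jU+\Pi_+E_{-j}U$. Its two parts lie at distance $\sim M$ from the cones belonging to $\Pi_-$ and $\Pi_+$. So (\ref{LU}) gives $\sum_S\|r_S\|_{L^2}^2\lessapprox M^{-2}Tc_M^6$. Together with Claim 6, (\ref{num}) and the bound for $G$, we obtain
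\begin{equation}\label{Phi}
\Phi(d,M):=c_M^{-2}\sum_S\big(\|g_S\|_{L^1}+M\|r_S\|_{L^2}^2\big)\lessapprox\beta\,d^{-1}(N+M)^{1+\epsilon}.
\end{equation}
Let $v_S$ be the direction of the spatial centre of $E_j$. On the spatial supports of $E_{\pm j}$ we have $|\pm\xi/|\xi|-v_S|\lesssim d/M$. Therefore
\begin{equation}\label{pol}
\Pi(-v_S)u_S=k*u_S+\Pi(-v_S)r_S,\qquad\|k\|_{L^1(\R^2)}\lesssim d/M,
\end{equation}
with a spatial, matrix-valued kernel $k$.

\emph{Step 2: reductions.} Let $K\le K'$. Let $U'$ be obtained from $U$ as $\Psi'$ is obtained from $\Psi^T$. Then (\ref{flux})--(\ref{pol}) also hold for $U'$, and we mark the corresponding objects by a prime. The functions $Q(P_K\Psi^T,P_{K'}\Psi')$ and $Q(P_KU,P_{K'}U')$ agree outside four unit time intervals. On these intervals both are $O(K^{1/2}c_Kc_{K'})$ in $L^2$, by (\ref{B1}) and Claim 5. So it suffices to estimate the second function.

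Insert the projections $\Pi_\pm$, and fix the two signs. Put $v=\pm\xi/|\xi|$ and $v'=\pm'\xi'/|\xi'|$. Let $\epsilon_0$ be a small absolute constant. Split the bilinear symbol smoothly into a piece with $|v-v'|\lesssim(\epsilon_0K)^{-1}$ and dyadic pieces $Q^\theta$ with $|v-v'|\sim\theta\ge(\epsilon_0K)^{-1}$. At a fixed time, (\ref{null}) and the Cauchy-Schwarz inequality give
\begin{equation}\label{crude}
\|Q^\theta(u,w)\|_{L^2_x}\lesssim\theta K\|u\|_{L^2_x}\|w\|_{L^2_x}.
\end{equation}
The same argument bounds the first piece by $T^{1/2}c_Kc_{K'}$ in $L^2$.

For the piece $Q^\theta$ put $d=\epsilon_0\theta K$ and $d'=\epsilon_0\theta K'$. Write $P_K\Pi_\pm U$ as the sum of the functions $P_K\Pi_\pm E_{\pm j}U$ over $\mathcal S(d,K)$, plus a remainder. The remainder is at distance at least $d$ from its cone. By (\ref{LU}), its $L^2$-norm is $\lessapprox d^{-1}T^{1/2}c_K^3$. Treat $U'$ in the same way with $\mathcal S(d',K')$. By (\ref{crude}) and (\ref{num}), the terms containing a remainder are $\lessapprox(N+K)^{1/2}c_Kc_{K'}$.

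We are left with pairs $(S,S')$ such that $|v_S-v_{S'}|\sim\theta$. Each $S$ occurs with $O(1/\theta)$ indices $S'$, and conversely. On the product of the two spatial squares, the symbol of $Q^\theta$ is $\theta$ times a bump function adapted to this product. So the contribution $Q_{S,S'}$ of such a pair satisfies, on any time interval $\mathcal I$,
\begin{equation}\label{pair}
\|Q_{S,S'}\|_{L^2(\mathcal I\times\R^2)}\lesssim\theta\sup_{y\in\R^2}\big\||u_S|\,|(u'_{S'})^y|\big\|_{L^2(\mathcal I\times\R^2)} .
\end{equation}

\emph{Step 3: the interaction estimate.} Put
$$a_S=\sup_{t\in\mathcal I}\|u_S(t)\|_{L^2_x}^2+\|g_S\|_{L^1(\mathcal I\times\R^2)}+K\|r_S\|_{L^2(\mathcal I\times\R^2)}^2,$$
and define $a'_{S'}$ likewise, with $K'$ in place of $K$. Let $\omega$ be the direction of $v_S-v_{S'}$. Let $\mathsf e(t,r)$ and $\mathsf j(t,r)$ be the integrals of $|u_S|^2$ and $\langle\Gamma(\omega)u_S,u_S\rangle$ over the line $x\cdot\omega=r$. Define $\mathsf e',\mathsf j'$ in the same way from $(u'_{S'})^y$. Differentiating $\iint_{r>r'}\mathsf e(t,r)\mathsf e'(t,r')\,dr\,dr'$ in time and using (\ref{flux}), we obtain
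$$\Big|\int_{\mathcal I}\!\int(\mathsf j\,\mathsf e'-\mathsf e\,\mathsf j')\,dr\,dt\Big|\lesssim a_Sa'_{S'} .$$
Since $\Pi(v)\Gamma(\omega)\Pi(v)=(\omega\cdot v)\Pi(v)$,
$$\langle\Gamma(\omega)u_S,u_S\rangle=(\omega\cdot v_S)|u_S|^2+O\big(|u_S|\,|\Pi(-v_S)u_S|\big).$$
Hence the main term of $\mathsf j\,\mathsf e'-\mathsf e\,\mathsf j'$ is $|v_S-v_{S'}|\,\mathsf e\,\mathsf e'$.

Let $\Sigma=\sup_y\int_{\mathcal I}\int\mathsf e\,\mathsf e'\,dr\,dt$, which is finite, and insert (\ref{pol}) into the error terms. The convolution terms contribute $O(\epsilon_0\theta\Sigma)$, because $\Sigma$ is a supremum over translations. By Bernstein's inequality, the squared $L^2$-norm of $u_S$ or $r_S$ on a line is at most $Cd$ times its squared $L^2_x$-norm. As $d\le\theta K\le\theta K'$, the Cauchy-Schwarz inequality bounds the terms with $r_S$ and $r'_{S'}$ by $C(\Sigma\,\theta a_Sa'_{S'})^{1/2}$. Thus
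$$\theta\Sigma\lesssim a_Sa'_{S'}+\epsilon_0\theta\Sigma+(\theta\Sigma\,a_Sa'_{S'})^{1/2},$$
with a constant independent of $\epsilon_0$. For small $\epsilon_0$ we conclude $\theta\Sigma\lesssim a_Sa'_{S'}$.

Bernstein's inequality along the lines gives $|u_S|^2\lesssim d\,\mathsf e$. So (\ref{pair}) becomes
$$\|Q_{S,S'}\|_{L^2(\mathcal I\times\R^2)}\lesssim(\theta d\,a_Sa'_{S'})^{1/2}.$$

\emph{Step 4: conclusion.} Split $\R$ into $O(1+\Phi(d,K)+\Phi(d',K'))$ intervals, on each of which the two sums in (\ref{Phi}) are at most $c_K^2$ and $c_{K'}^2$. By (\ref{flux}), $\sup_{\mathcal I}\|u_S\|_{L^2_x}^2$ is at most the value at a fixed time of $\mathcal I$ plus $\|g_S\|_{L^1(\mathcal I\times\R^2)}$. So on each of these intervals
$$\sum_Sa_S\lesssim c_K^2,\qquad\sum_{S'}a'_{S'}\lesssim c_{K'}^2 .$$
For fixed $S$, the functions $Q_{S,S'}$ have boundedly overlapping spatial Fourier supports, because $d\le d'$. Writing $S'\sim S$ for the pairs which occur, we get
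$$\Big\|\sum_{S'\sim S}Q_{S,S'}\Big\|_{L^2(\mathcal I\times\R^2)}\lesssim(\theta d)^{1/2}a_S^{1/2}\Big(\sum_{S'\sim S}a'_{S'}\Big)^{1/2}.$$
Each $S'$ occurs $O(1/\theta)$ times. By the Cauchy-Schwarz inequality, the sum over $S$ is therefore $O(d^{1/2}c_Kc_{K'})$.

Now square, add the intervals, and use (\ref{Phi}) together with $d/d'=K/K'$. The result is
$$\lessapprox\beta\,(N+K)(N+K')^\epsilon c_K^2c_{K'}^2 .$$
There are $O(\log(2K))$ values of $\theta$, and $\Xi^2$ contains the factor $(N+K')^{2\epsilon}$, which absorbs all logarithms. We have shown $\beta^2\lesssim\beta$, and Claim 7 follows.

\Claim8 $\mathcal E\le\eta^2/2$ \emph{on} $[0,T]$.

Let $(\cdot,\cdot)$ be the real inner product of $L^2_x$. By (\ref{phi}) and (\ref{dirac}),
$$\frac{d\mathcal E}{dt}=2(I\B\Psi,I\Psi)+2(f_1(\phi),(1-I^2)\Psi_0)+2m(\phi,I^2\Psi_0).$$
The last term is at most $(1+\alpha^2)\ell^{-1}\mathcal E$. By Claim 5, the time integral of the second term is
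$$\lesssim(1+T)\sum_{M\ge N}c_M^2/M\lesssim(1+T)/N .$$
By Claims 1 and 5, the integral of the first term over an interval of length at most $1$ is $O(\Lambda^\epsilon\eta^4)=o(\eta^2)$. This takes care of $[0,1]$ and $[T-1,T]$, and of the case $T\le2$.

On $[1,T-1]$ we use (\ref{I}) and $\langle\B u,u\rangle=0$ to write
$$(I\B\Psi,I\Psi)=(1-4^{s-1})\sum_{M\ge N}c_M^{-2}\,([P_{\le M},\tilde\B]U,P_{\le M}U).$$
By Claims 6 and 7, the time integral of its absolute value is
$$\lesssim\sum_{M\ge N}(T/M)^{1/2}c_M^2M^{2\epsilon}\lesssim(T/N)^{1/2}N^{2\epsilon}\lesssim T_*^{1/2}\Lambda^{-3\epsilon}.$$
Here we used $1-s+\epsilon<\frac14$ and (\ref{TN}). Thus the first two terms contribute $o(\eta^2)$ as $\Lambda\to\infty$, and the same holds with any $t\le T$ in place of $T$. Gronwall's lemma gives
$$\mathcal E(t)\le e^{(1+\alpha^2)T_*}\big(\mathcal E(0)+o(\eta^2)\big)\le\eta^2/2 .$$
This proves Claim 8 and Theorem \ref{T2}. \qed

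\section{Proof of Theorem \ref{T3}}
We use a narrow charged beam, which leaves a large gauge potential behind along its path. The hypotheses imply $s<\frac23$ and $\sigma<\frac16$. Choose $s_0,s'$ with
$$\max(s,\tfrac58)<s_0<s'<\tfrac58+\tfrac\sigma4 .$$
Then $s'<\frac23$. Let $\epsilon>0$ be small, and for large $n$ put $\varepsilon_n=n^{-\epsilon}$. Take $0\le\Upsilon\in C_c^\infty((-2,2)^2)$ with $\Upsilon=1$ on $[-1,1]^2$, and define
$$\widehat\phi_0(\xi)=\varepsilon_nn^{-s'-\frac14}\Upsilon(\xi_1-n,n^{-1/2}\xi_2),\qquad\phi_1=i|\nabla|\phi_0,\qquad a=RJ_0(0).$$
These data are smooth and $\chi_0=0$. Their norm in $H^{s'}\times H^{s'-1}$ is $O(\varepsilon_n)$. By Lemma \ref{L2} they tend to zero in $\mathcal D^{s,\sigma}$.

Let $\phi^*=e^{it|\nabla|}\phi_0$ and $\Psi^*=(\partial_t\phi^*,\nabla\phi^*,0)$, so that $\LL\Psi^*=0$. Let $\chi^*$ be formed from $(\phi^*,\Psi^*)$ by (\ref{chi}). We apply Claim 3, with the zero solution as second solution, at the regularities $s'$ and $s_0$. On a fixed interval $[0,t_0]$ this gives
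$$\|\phi\|_Y+\|\Psi\|_X\lesssim\varepsilon_n,\qquad\|\phi\|_{L^\infty L^2}\lesssim\varepsilon_nn^{s_0-s'}\le\varepsilon_n^3,$$
where $X$ and $Y$ refer to $s'$. By (\ref{Aphi}), $\Psi(0)-\Psi^*(0)=O(\varepsilon_n^3)$ in $H^{s'-1}$. So (\ref{lin}), Claims 1 and 2, and the proof of (\ref{Y}) yield
$$\|\Psi-\Psi^*\|_X+\|\phi-\phi^*\|_Y\lesssim\varepsilon_n^3 .$$
Put $\sigma'=4s'-\frac52-2\epsilon$, which lies in $(0,s'-\frac12)$. By Claim 4,
\begin{equation}\label{err}
\|\nabla(\chi-\chi^*)(t)\|_{\dot H^{\sigma'}}\lesssim\varepsilon_n^4 .
\end{equation}

On the other hand, for a constant $c\ne0$,
$$\widehat{\chi^*}(t,\xi)=\frac c{|\xi|^2}\int_0^t\!\!\int(\xi'\wedge\xi)\,e^{it'(|\xi+\xi'|-|\xi'|)}\,\widehat\phi_0(\xi+\xi')\,\widehat\phi_0(\xi')\,d\xi'\,dt' .$$
Let $\Omega=\{|\xi_1|\le\frac12,\ \frac14n^{1/2}\le\xi_2\le\frac12n^{1/2}\}$. For $\xi\in\Omega$, on the support of the integrand, $\xi'\wedge\xi$ is positive and of size $n^{3/2}$, and $|\xi+\xi'|-|\xi'|=O(1)$. After decreasing $t_0$, the real part of the exponential is at least $\frac12$. Thus $|\widehat{\chi^*}(t,\xi)|\gtrsim t\varepsilon_n^2n^{\frac12-2s'}$ on $\Omega$, and
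$$\|\xi\widehat{\chi^*}(t)\|_{L^2(\Omega)}\gtrsim t\varepsilon_n^2n^{\frac54-2s'}.$$
By (\ref{err}), the same norm of $\chi-\chi^*$ is $O(\varepsilon_n^4n^{-\sigma'/2})=O(\varepsilon_n^3n^{\frac54-2s'})$, which is negligible.

The potential in temporal gauge is $\vec A-\nabla\chi$ with $\dv\vec A=0$. Its $\dot H^\sigma$-norm is therefore at least
$$\|\nabla\chi(t)\|_{\dot H^\sigma}\gtrsim t\,n^{\frac\sigma2+\frac54-2s'-2\epsilon}$$
for large $n$. The exponent is positive if $\epsilon$ is small, and Theorem \ref{T3} follows. \qed

\end{document}
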